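\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,tcolorbox}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newcommand{\alg}[1]{\mathsf{#1}}
\newcommand{\tO}{\widetilde O}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\pa}{par}
\DeclareMathOperator{\pend}{pend}
\DeclareMathOperator{\lst}{list}
\DeclareMathOperator{\inbox}{inbox}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\pos}{pos}
\title{\textbf{Generalized Sorting with Optimal Queries\\ in Near-Linear Time}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{generalized sorting}, the $n$ elements to be sorted are the vertices of a known graph with $m$ edges. Only adjacent elements may be compared, and elements that are consecutive in the hidden order are promised to be adjacent.

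The query complexity of this problem was settled very recently. Behnezhad and Ferrante lowered it from $\tO(n\sqrt n)$ to $\tO(n^{4/3})$, and Khanna, Putterman, and Song obtained $\tO(n)$. The optimal bound $O(n\log n)$ is now known, and can be achieved in polynomial time.

We give an algorithm that makes $O(n\log n)$ queries and runs in $O(m+n\log^7 n)$ expected time. This is linear in the size of the graph whenever $m\ge n\log^7n$. The main ingredient is a new way to turn predicted edge directions into the true order. It grows a single tree by moving subtrees downward, and relies on a data structure that detects new ancestor pairs in polylogarithmic amortized time.
\end{abstract}

\section{Introduction}

An instance of \emph{generalized sorting} \cite{HKK} is a simple graph $G=(V,E)$ with $n$ vertices and $m$ edges, together with a hidden total order $\prec$ on $V$. Querying an edge reveals which of its endpoints comes first, and no other pair may be queried. Every two consecutive vertices are promised to be adjacent, so the edges determine the order. The task is to find it.

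\paragraph{Background:} The complete graph shows that $\Omega(n\log n)$ queries are necessary. For arbitrary graphs, Huang, Kannan, and Khanna \cite{HKK} used $\tO(n\sqrt n)$ queries, and Kuszmaul and Narayanan \cite{KN} used $\tO(\sqrt{mn})$. The four-cycle algorithm of Behnezhad and Ferrante \cite{BFa} makes $O(n^{4/3}\log^{4/3}n)$ queries in polynomial time. Independently, Khanna, Putterman, and Song \cite{KPS} reached $O(n\log^4n)$ queries in exponential time, and Mumey \cite{Mumey} matched this in polynomial time. Finally, Daliri and Mackey \cite{DM} obtained $O(n\log n)$ expected queries, and Behnezhad and Ferrante \cite{BFb} obtained $O(n\log n)$ queries in polynomial time, both in expectation and with high probability.

These theorems promise polynomial running time at best. On the other hand, querying every edge and sorting topologically takes only $O(m)$ time. This leaves a gap between the two resources:
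\begin{quote}
\emph{Can one algorithm be optimal in queries and about as fast as reading the graph?}
\end{quote}

\paragraph{Our result:} We show that it can.

\begin{tcolorbox}
\begin{theorem}\label{thm:main}
There is a randomized algorithm for generalized sorting that always outputs the correct order and runs in $O(m+n\log^7n)$ expected time. It makes $O(n\log n)$ queries, both in expectation and with probability at least $1-1/n$.
\end{theorem}
\end{tcolorbox}

Thus $O(n\log n)$ queries and linear time are possible together when $m\ge n\log^7n$. They are trivially possible together when $m=O(n\log n)$. The ideal statement would be $O(m+n\log n)$ time for all $m$, and we do not prove it for the densities in between. We also do not optimize the constant in the query bound.

Like \cite{KN,BFa,KPS,DM,BFb}, we first predict the direction of every edge and then repair the prediction. Those works repair it with the method of Lu, Ren, Sun, and Zhang \cite{LRSZ}. Our main contribution is a near-linear-time replacement for that step (Sections~\ref{sec:graft} and~\ref{sec:ds}). Our predictor (Section~\ref{sec:predict} and Appendix~\ref{sec:cover}) adapts ideas of \cite{KPS,BFb,DM}, and we claim novelty only for its running time.

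\paragraph{Further related work:} Complete bipartite comparison graphs are closely tied to the nuts-and-bolts problem \cite{KMS}. Sorting under partial information, where any pair may be compared but some answers are given in advance, has also moved from optimal query bounds to optimal running times; see \cite{Rutschmann} and the references there.

\section{Our Techniques}\label{sec:techniques}

This section is informal and ignores logarithmic factors in running times.

\paragraph{Repair by grafting.} In the algorithm of \cite{LRSZ}, a vertex stays idle while it holds a randomly chosen certificate that it cannot come next. One kind of certificate is a pair of in-neighbors whose relative order is not yet known. Noticing when such certificates expire is a reachability problem in a growing digraph, and this is the obstacle to speed.

We keep the idea of random certificates, but record our knowledge in a rooted tree whose ancestor relation agrees with $\prec$. A vertex $v$ queries a random predicted in-neighbor $a$ that is not yet its ancestor. If $a\prec v$, then $v$ waits until $a$ and its parent lie on a common root path, and attaches itself below the deeper of the two. Ancestors are never lost, and the tree ends as the sorted path. Each vertex makes $O(\log n)$ queries besides those that expose wrong predictions.

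\paragraph{Detecting new ancestors.} We must wake $v$ when its wait is over. Moving a subtree $B$ down a path $A$ creates the ancestor pairs $A\times B$, and we need the awaited pairs among them. Scanning the smaller side is too slow. With $\sqrt n$ chains of length $\sqrt n$, there can be $\Theta(n)$ moves in which both sides have size $\sqrt n$.

We group awaited pairs $(a,b)$ into buckets so that each root path meets only polylogarithmically many buckets. When $B$ arrives below a bucket, the pairs with $b\in B$ would form an interval if the bucket were sorted by the Euler tour position of $b$. We cannot afford to keep it sorted, because moves elsewhere keep changing the tour. So each bucket keeps a stale order, and we pay for each point at which the tour of $B$ has been cut since then.

The key fact is that $B$ stays below the bucket for the rest of the bucket's life. If that is long compared with the age of a cut, then few buckets can charge the same cut. If it is short, the bucket is about to be destroyed, and only logarithmically many rounds of re-sorting can be wasted on it.

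\paragraph{Prediction.} The error cover of \cite{BFb} finds a small set of edges that contains almost all wrong predictions. A one-pass version of it runs in linear time. We apply it to geometrically shrinking edge sets, and use a binary recursion to bring the number of errors down to $O(n)$ per halving.

\section{Preliminaries}\label{sec:prelim}

We work on a word RAM, with $G$ given by adjacency lists. A query and a random $O(\log n)$-bit integer each cost unit time. Logarithms are natural unless a base is shown, and $n$ exceeds a suitable constant. We ignore rounding of parameters where it affects only constants.

A \emph{prediction} on $F\subseteq E$ assigns a direction to each edge of $F$. An edge predicted as $u\to v$ is \emph{correct} if $u\prec v$ and \emph{wrong} otherwise. We write $\err(F)$ for the number of wrong edges in $F$.

We use two tools from earlier work. The first is \cite[Lemma~1]{BFb}.

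\begin{lemma}\label{lem:coarse}
For every fixed $\varepsilon>0$ and every $F\subseteq E$, a prediction on $F$ with $\Ex[\err(F)]\le\varepsilon|F|$ can be computed with $O(n)$ queries in $O(|F|+n)$ time.
\end{lemma}
\begin{proof}
Query $O(n)$ uniformly random edges of $F$, and predict by a topological order of the answers. Total orders cannot shatter an edge set that contains a cycle, so they have VC dimension less than $n$. For a class of VC dimension $D$, a sample of size $O(\eta^{-1}(D+1)\log(1/\eta))$ ensures, with probability $1-\eta$, that every consistent member has error rate at most $\eta$ \cite{BEHW}. Take $\eta=\varepsilon/2$.
\end{proof}

The second is a version of the error cover of \cite{BFb}, which descends from the error isolation of \cite{KPS}. We need its running time and a different parametrization, so Appendix~\ref{sec:cover} gives a full proof.

\begin{lemma}\label{lem:cover}
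Let $r,K,M\ge1$, and let $F$ carry a prediction with $w$ wrong edges, where $w$ is unknown. There is an algorithm $\alg{Cover}(F,r,K,M)$ that returns $J\subseteq F$ with
\begin{align*}
\Ex|J|&\le |F|/r+O\big((rK)^2w+n(rK)^4M^{3/2}\big),\\
\Ex[\err(F\setminus J)]&=O\big(nrM\log(2+w/n)\big).
\end{align*}
It makes $O(n+w/(KM^2))$ expected queries, and takes time $O(|F|+n\log n)$ plus $O(1)$ per query.
\end{lemma}

\section{Main Algorithm $\alg{GraftSort}$}

The algorithm has two stages. We state their guarantees here and prove them in the next three sections.

\begin{lemma}\label{lem:predict}
There is an algorithm $\alg{Predict}(G)$ that makes $O(n\log n)$ queries, runs in $O(m+n\log^2n)$ expected time, and returns a prediction on $E$. With probability at least $1-n^{-2}$, this prediction has $O(n\log n)$ wrong edges.
\end{lemma}

\begin{lemma}\label{lem:graft}
Given any prediction $P$ on $E$ with $w$ wrong edges, $\alg{Graft}(G,P)$ always returns the correct order. Its number of queries $q$ is always at most $m$, and is at most $w+O(n\log n)$ with probability at least $1-n^{-2}$. Its running time is $O(m+(n+q)\log^6n)$.
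\end{lemma}

\begin{algorithm}[H]
\caption{$\alg{GraftSort}(G)$}
\begin{algorithmic}[1]
\State $P\gets\alg{Predict}(G)$.
\State \Return $\alg{Graft}(G,P)$.
\end{algorithmic}
\end{algorithm}

\section{Repairing a prediction by grafting}\label{sec:graft}

Add a root $\bot$ that precedes every vertex. We maintain a tree on $V\cup\{\bot\}$ with parent function $\pa$. A node counts as its own ancestor and descendant. Two nodes are \emph{related} if one is an ancestor of the other.

Each vertex $v$ has a list of predicted in-neighbors, a queue $\inbox(v)$, and at most one \emph{pending} vertex $\pend(v)$. We call $v$ \emph{ready} in either of two cases:
\begin{itemize}
\item it has a pending vertex, and this vertex is related to $\pa(v)$;
\item it has no pending vertex, and its inbox or its list is nonempty.
\end{itemize}

\begin{algorithm}[H]
\caption{$\alg{Graft}(G,P)$}
\begin{algorithmic}[1]
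\For{$v\in V$}
 \State $\pa(v)\gets\bot$, $\pend(v)\gets$ none, $\inbox(v)\gets\emptyset$.
 \State $\lst(v)\gets$ the predicted in-neighbors of $v$, in an independent uniformly random order.
\EndFor
\While{some vertex is ready}
 \State Let $v$ be the ready vertex with the smallest identifier.
 \If{$v$ has a pending vertex $a$}
  \State If $a$ is a proper descendant of $\pa(v)$, set $\pa(v)\gets a$.
  \State $\pend(v)\gets$ none.
 \ElsIf{$\inbox(v)\ne\emptyset$}
  \State Remove the first entry of $\inbox(v)$ and make it $\pend(v)$.
 \Else
  \State Discard the first entry of $\lst(v)$ for as long as it is an ancestor of $v$.
  \If{$\lst(v)\neq\emptyset$}
   \State Remove its first entry $a$ and query $\{a,v\}$.
   \State If $a\prec v$, set $\pend(v)\gets a$. Otherwise append $v$ to $\inbox(a)$.
  \EndIf
 \EndIf
\EndWhile
\State \Return $V$ in order of increasing depth.
\end{algorithmic}
\end{algorithm}

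The parent, the pending vertex, and the inbox entries of $v$ all precede $v$. Hence $\pa$ always defines a tree, and its ancestor relation agrees with $\prec$. A vertex moves only to a descendant of its old parent, so \emph{no node ever loses an ancestor}. Once a pending vertex of $v$ has been cleared, it is an ancestor of $v$.

An edge is queried only by its predicted head, and at most once, so $q\le m$. Each query creates at most one pending vertex, either directly or through an inbox. So the loop has $O(n+q)$ iterations, which we call \emph{steps}.

\begin{claim}\label{cl:correct}
Let $\bot=x_0\prec x_1\prec\dots\prec x_n$ be the true order. At termination, $\pa(x_j)=x_{j-1}$ for all $j\ge1$.
\end{claim}
\begin{proof}
This is clear for $j=1$. Let $j>1$ and assume it for all smaller indices. Then $x_0,\dots,x_{j-1}$ are pairwise related. None of $x_1,\dots,x_j$ is ready, so none has a pending vertex, and all their inboxes and lists are empty.

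If the edge $\{x_{j-1},x_j\}$ is correct, then $x_{j-1}$ was in $\lst(x_j)$. It was either discarded as an ancestor or became pending. If the edge is wrong, then $x_j$ was in $\lst(x_{j-1})$ and was never an ancestor of $x_{j-1}$. So the edge was queried, and $x_{j-1}$ entered $\inbox(x_j)$ and later became pending. In all cases $x_{j-1}$ is an ancestor of $x_j$, and therefore its parent.
\end{proof}

At most $w$ queries are made on wrong edges. We now bound the others.

\begin{claim}\label{cl:tail}
For every $v$ and $j\ge0$, the probability that $v$ queries more than $j$ correct edges is at most $2n(7/8)^j$.
\end{claim}
\begin{proof}
Condition on the initial lists of all vertices other than $v$, and let $S=\{x:x\prec v\}$.

We first show that the evolution of $S$ does not depend on $\lst(v)$. A step of a vertex outside $S$ changes no state belonging to $S$. The readiness of a vertex in $S$, and the effect of its step on $S$, depend only on the state of $S$. Whenever a vertex of $S$ takes a step, it is the ready vertex of $S$ with the smallest identifier. Thus the tree restricted to $S$ passes through a fixed sequence $T_0,T_1,\dots$, which ends in a path by Claim~\ref{cl:correct}. For $a\prec p$ in $S$, let $\tau(a,p)$ be the first $i$ for which $a$ is an ancestor of $p$ in $T_i$.

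At any moment let $p=\pa(v)$. Consider the correctly predicted in-neighbors of $v$ that are not its ancestors. Let $L$ contain those before $p$, let $U$ contain those after $p$, and put
\[
\Phi=|L|+2|U|.
\]
This never increases, since ancestors are never lost and $p$ only moves later in the order.

Reveal the entries of $\lst(v)$ only as they are removed. When $v$ begins a step that scans its list, it has no pending vertex, so every correct entry removed so far is an ancestor. Thus all of $L\cup U$ is unrevealed. Given the history, and given that this step queries a correct edge, the chosen vertex $a$ is uniform in $L\cup U$. The parent of $v$ remains $p$ until $a$ is cleared. Consider that later moment.

If $a\in L$, then $a$ is now an ancestor of $p$. So is every $a'\in L$ with $\tau(a',p)\le\tau(a,p)$. Given $a\in L$, the expected drop in $\Phi$ is therefore at least $|L|/2$. If $a\in U$, then $a$ is the new parent, and every $a'\in U$ with $a'\preceq a$ leaves $U$. Given $a\in U$, the expected drop is at least $|U|/2$. Altogether it is at least
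\[
\frac{|L|^2+|U|^2}{2(|L|+|U|)}\ge\frac{|L|+|U|}{4}\ge\frac{\Phi}{8}.
\]
Let $\Phi_j$ be the value of $\Phi$ just before the $(j+1)$st correct query of $v$, or $0$ if there is no such query. We have shown $\Ex\Phi_j\le 2n(7/8)^j$, and $\Phi_j\ge1$ whenever that query exists.
\end{proof}

For the running time we use the following data structure, which is built in Section~\ref{sec:ds}.

\begin{lemma}\label{lem:ds}
Consider a tree on $n+1$ nodes that starts as a star, and an online sequence of at most $Q$ operations of the following kinds, where $n\le Q\le n^{O(1)}$.
\begin{itemize}
\item $\alg{Move}(u,z)$, where $z$ is a proper descendant of $\pa(u)$ outside the subtree of $u$. Make $z$ the parent of $u$.
\item $\alg{Watch}(a,b)$, where $a$ is not an ancestor of $b$. The pair must be reported during the move, if any, that makes $a$ an ancestor of $b$.
\item $\alg{Open}(v)$. Until the next move, it must be possible to test in $O(1)$ time whether a given node is an ancestor of $v$.
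\end{itemize}
A deterministic data structure handles the sequence in $O(Q\log^6n)$ total time. It can also test any pair for ancestry in $O(\log n)$ time.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:graft}]
Correctness is Claim~\ref{cl:correct}. Claim~\ref{cl:tail} with $j=\lceil40\log n\rceil$ and a union bound over $v$ give the query bound.

Keep the ready vertices in a heap. When $v$ gets a pending vertex $a$ that is unrelated to $\pa(v)$, call $\alg{Watch}(a,\pa(v))$ and $\alg{Watch}(\pa(v),a)$. One of the two is reported exactly when $v$ becomes ready, and the other is never reported. Every change of parent is a valid $\alg{Move}$. Before scanning $\lst(v)$, call $\alg{Open}(v)$, so that each list entry costs $O(1)$ time. There are $O(1)$ operations per step, so Lemma~\ref{lem:ds} applies with $Q=O(n+q)$. Shuffling and scanning the lists takes $O(m)$ time.
\end{proof}

\section{Detecting new ancestors}\label{sec:ds}

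This section proves Lemma~\ref{lem:ds}. \emph{Time $t$} means the moment after the $t$th move. The \emph{size} of a node is its number of descendants. Moves never remove ancestors, so sizes never decrease.

\paragraph{The tour.} We maintain an Euler tour, as in \cite{HK}. Each node has an opening and a closing token, which enclose the tokens of its proper descendants. Let $\pos(v)$ be the position of the opening token of $v$. The operation $\alg{Move}(u,z)$ cuts out the interval of $u$ and pastes it just after the opening token of $z$.

Store the tour in a red-black tree with parent pointers, subtree counts, and prefix minima of the nesting depth. In $O(\log n)$ time we can then perform a move, find a position or a size, test ancestry, or find the ancestor at a given depth. Let $\low_i(v)$ be the lowest ancestor of $v$ of size at least $2^i$. Binary search over depths finds it in $O(\log^2n)$ time.

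Each token also has a \emph{stamp}: the last time at which its left neighbor changed, or $0$ if it never has. A move stamps at most three tokens. Of these, only the first token of the moved interval lies in that interval. By storing maximum stamps, we can list the tokens of an interval whose stamps exceed a given value, in $O(\log n)$ time each and $O(\log n)$ overhead.

Finally, every field of the red-black tree keeps a history of its values, which is the fat-node method of \cite{DSST}. This gives the position of a token at any past time in $O(\log^2n)$ time.

\paragraph{Strands.} The \emph{class} of a node of size $s$ is $\lfloor\log_2s\rfloor$. A node is \emph{promoted} when its class increases. A \emph{strand} is a maximal connected set of nodes of the same class. This is a monotone variant of heavy paths \cite{ST}.

\begin{claim}\label{cl:strand}
Every strand is a downward path, and a root path meets $O(\log n)$ strands. During a move, the nodes promoted out of a strand form a top segment of it. Two nodes that are not promoted share a strand afterwards if and only if they did before, and then they keep their order.
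\end{claim}
\begin{proof}
A node of class $i$ cannot have two disjoint subtrees of size at least $2^i$ below it. So strands are paths. Sizes are monotone along a root path, so the path meets at most one strand per class, and two nodes of the same class share a strand exactly when they are related. Monotonicity also gives the statement about top segments. Related nodes remain related. If two unrelated nodes of class $i$ become related, the upper one contains both old subtrees and is promoted.
\end{proof}

A strand therefore keeps its identity over time. We store it as a list with constant-time order queries \cite{DS}.

After $\alg{Move}(u,z)$, only ancestors of $z$ have grown. Both their old and their new sizes increase toward the root. So the nodes promoted into class $i$, if there are any, form a consecutive run going upward from $\low_i(z)$. The only neighbors of this run that can have class $i$ are $u$ and the parent of its top node. We delete all promoted nodes from their old lists. We then insert each run next to such a neighbor, or start a new strand if there is none. This costs $O(\log^3n)$ per move and $O(\log n)$ per promotion, and there are $O(n\log n)$ promotions.

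For $\alg{Open}(v)$, compute $\low_i(v)$ for all $i$. A node $a$ of class $i$ is an ancestor of $v$ exactly when it lies in the strand of $\low_i(v)$, at or above that node. This is a constant-time test.

\paragraph{Buckets.} A watch $(a,b)$ is stored in the strand of $a$, and remains there even after it is reported. When $a$ is promoted, the watch is deleted and then inserted into the new strand of $a$.

Each strand organizes its watches by the logarithmic method \cite{BS}, with at most one \emph{group} of each rank $g\ge0$. A group of rank $g$ is an array of $2^g$ cells. Its watches occupy a suffix and are sorted by their node $a$, from top to bottom. An insertion creates a group of rank $0$. Two groups of equal rank, even if partly or wholly empty, are merged into one of the next rank. A group of rank $g$ accounts for $2^g$ insertions, so $g=O(\log n)$. By Claim~\ref{cl:strand}, groups stay sorted, and promotions delete a prefix of the occupied cells.

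The \emph{buckets} of a group are the maximal dyadic intervals of cells inside its occupied suffix. We regard a bucket as a fixed set of watches. Whenever a merge or deletion changes it, it is destroyed and new buckets are built. The \emph{top} of a bucket is the node $a$ of its first watch.

\begin{claim}\label{cl:buckets}
The total size of all buckets ever built is $O(Q\log^3n)$. Between operations, any root path contains the tops of at most $\kappa=O(\log^3n)$ buckets.
\end{claim}
\begin{proof}
A watch passes through $O(\log n)$ classes, and through $O(\log n)$ groups in each class. Within a group, the dyadic interval containing it can only shrink, which happens $O(\log n)$ times. For the second statement, a root path meets $O(\log n)$ strands, each strand has $O(\log n)$ groups, and each group has $O(\log n)$ buckets.
\end{proof}

An unreported watch $(a,b)$ in a bucket $\beta$ is \emph{near} if the top of $\beta$ is an ancestor of $b$, and \emph{far} otherwise. The bucket keeps two balanced search trees.
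\begin{itemize}
\item The \emph{near list} is sorted by the current value of $\pos(b)$. Each of its subtrees stores the smallest cell index occurring in it.
\item The \emph{far list} is keyed by the value that $\pos(b)$ had at the bucket's \emph{snapshot time}. Initially this is the time at which the bucket was built.
\end{itemize}
Building a bucket takes $O(|\beta|\log n)$ time.

\paragraph{Processing a move.} Consider $\alg{Move}(u,z)$, and let $B$ be the subtree of $u$. The new ancestor pairs $(a,b)$ all have $b\in B$ and $a$ on the root path of $z$. If a bucket's top is not on this path, then the subtree of that top keeps both its node set and its internal tour order. Such a bucket needs no work.

We find the at most $\kappa$ remaining buckets through the strands of the nodes $\low_i(z)$. For each of them we do the following.
\begin{enumerate}
\item The near watches with $b\in B$ are consecutive in the near list. Split them off before updating the tour, and splice them into their new place afterwards.
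\item If the top was not an ancestor of $u$ before the move, transfer all far watches with $b\in B$ to the near list. We call this an \emph{extraction}.
\item The watches whose node $a$ is an ancestor of $z$ form a prefix of the bucket's cells. Find this prefix by binary search. Using the stored minima, report and remove the near watches in this prefix that have $b\in B$.
\end{enumerate}
This reports exactly the watches that the move makes true. We then update the strands, groups, and buckets.

Apart from finding the watches to extract, a move costs $O(\log^2n)$ per affected bucket, plus $O(\log^2n)$ per transferred or reported watch. A watch is transferred at most once in each bucket containing it. By Claim~\ref{cl:buckets}, everything described so far takes $O(Q\log^5n)$ time.

\paragraph{Extraction.} Let $\beta$ have snapshot time $\tau$. List the tokens in the interval of $B$, other than the first, whose stamps exceed $\tau$. Cutting just before each of them divides the interval into pieces. Inside a piece no adjacency has changed since time $\tau$, so each piece was also an interval at time $\tau$. We look up its old position and remove the corresponding key range from the far list. This costs $O(\log^2n)$ per piece.

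The bucket counts the tokens it has listed since its last snapshot. As soon as the count reaches $|\beta|$, it stops listing and tests every far watch directly. It then takes a new snapshot at the current time and resets the count. This costs $O(|\beta|\log n)$, which we charge to the $|\beta|$ listed tokens.

\begin{claim}\label{cl:listed}
In total, $O(Q\log^4n)$ tokens are listed.
\end{claim}
\begin{proof}
Let $e$ be the last move at whose start $\beta$ exists. A \emph{phase} of $\beta$ runs from one snapshot time $\tau$ to the next one $\tau'$, where $\tau<\tau'\le e$. Each phase lists $|\beta|$ tokens, and fewer than $|\beta|$ are listed after the last snapshot. Call a phase \emph{early} if $e-\tau'\ge\tau'-\tau$, and \emph{late} otherwise.

A late phase has $e-\tau'<(e-\tau)/2$, so a bucket has $O(\log n)$ late phases. By Claim~\ref{cl:buckets}, all listings outside early phases number $O(Q\log^4n)$.

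Now suppose that an early phase lists a token $y$ during move $t$, and that the stamp of $y$ is then $s$. We have $\tau<s<t\le\tau'$. Choose $j$ with $2^j\le t-s<2^{j+1}$, and charge the listing to the triple $(y,s,j)$. Since the phase is early,
\[
e-t\;\ge\; e-\tau'\;\ge\;\tau'-\tau\;>\;t-s\;\ge\;2^j .
\]
Consequently $t<s+2^{j+1}<e$. At the start of move $s+2^{j+1}$, then, the bucket $\beta$ still exists and its top is an ancestor of the node of $y$. This moment depends only on the triple, so at most $\kappa$ buckets charge the triple. Each of them does so only once, because its top becomes an ancestor of that node only once.

There are at most $3Q$ pairs $(y,s)$ with $s>0$, and $O(\log n)$ values of $j$. So early phases list $O(Q\kappa\log n)=O(Q\log^4n)$ tokens.
\end{proof}

There are at most $Q\kappa$ extractions, each with at most one more piece than it has listed tokens. They therefore take $O(Q\log^6n)$ time in total. This proves Lemma~\ref{lem:ds}. \qed

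\section{Computing the prediction}\label{sec:predict}

This section proves Lemma~\ref{lem:predict}. We first turn bounds in expectation into guarantees that later calls can rely on.

\paragraph{Checked calls.} Consider a procedure that takes $F$ and returns $J\subseteq F$ together with a prediction on $D=F\setminus J$. Suppose it makes $O(n)$ expected queries and takes time $O(|F|+n\log n)$ plus $O(1)$ per query. Suppose also that we know bounds $\Ex|J|\le a$ and $\Ex[\err(D)]\le b$. Put
\[
\theta=8b+|F|(\log n)/n .
\]
An \emph{attempt} runs the procedure. It stops and rejects if the number of queries exceeds eight times its expected bound, and it rejects if $|J|>8a$. Otherwise it queries $12n$ independent uniform edges of $D$, and accepts if at most $24n\theta/|D|$ of them are wrong. (An empty $D$ is accepted.) A \emph{checked call} repeats attempts until one is accepted.

Every attempt uses $O(n)$ queries and $O(|F|+n\log n)$ time. Since $12n\theta/|D|\ge12\log n$, Proposition~\ref{prop:chernoff} shows that the sample rejects a set with $\err(D)\le\theta$ with probability at most $n^{-4}$. By Markov's inequality, an attempt is therefore accepted with probability at least $1-3/8-n^{-4}\ge1/2$.

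Similarly, an attempt is accepted with $\err(D)>4\theta$ with probability at most $n^{-4}$, whether or not the assumed bounds hold. We call this a \emph{false acceptance}. The next two lemmas assume that none occurs.

\begin{lemma}\label{lem:halve}
There is a constant $C_0$ with the following property. If $|F|\ge C_0n$, then one checked call $\alg{Halve}(F)$ returns $J\subseteq F$ with $|J|\le|F|/2$, and a prediction on $F\setminus J$ with $O(n\log\log n+|F|(\log n)/n)$ wrong edges.
\end{lemma}
\begin{proof}
Let $d=|F|/n$. Predict $F$ by Lemma~\ref{lem:coarse} with a small constant $\varepsilon$. Then call $\alg{Cover}$ five times with $r=100$, each time on the edges not yet covered, and let $J$ be the union of the five covers. The table lists the parameters and the expected number of uncovered errors after each call. The last row follows from Lemma~\ref{lem:cover} and concavity of the logarithm.
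\[
\begin{array}{c|ccccc}
K&1&1&1&d^{2/9}&d^{2/9}\\
M&d^{1/2}&d^{1/3}&d^{1/5}&1&1\\ \hline
\text{errors}/n&O(d^{1/2}\log d)&O(d^{1/3}\log d)&O(d^{1/5}\log d)&O(\log d)&O(\log\log d)
\end{array}
\]
Each call starts with $O(nKM^2)$ expected errors, so it makes $O(n)$ expected queries. Moreover,
\[
\Ex|J|\le|F|/20+O(\varepsilon|F|)+O(nd^{8/9})\le|F|/16
\]
if $\varepsilon$ is small enough and $C_0$ is large enough. Make this whole procedure a checked call.
\end{proof}

Let $\alg{Rough}(F)$ apply $\alg{Halve}$ repeatedly until fewer than $C_0n$ edges remain, and then query these directly. This predicts all of $F$ with $O(\log(2+|F|/n))$ checked calls. It can leave about $n\log\log n$ errors per call, which is slightly too many.

To remove the extra factor we use covers at several scales, with the coarser ones used less often. Schedules of this kind appear in \cite{DM,BFb}; ours is a binary recursion.

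Suppose $|F|\le n^2/\log n$ and $\err(F)\le nW$ with $W\ge1$. A checked call of $\alg{Cover}(F,8r,W,1)$ then returns $J$ with
\begin{equation}\label{eq:checked}
|J|\le|F|/r+Cn(rW)^4,\qquad \err(F\setminus J)\le Cnr\log(2+W),
\end{equation}
where $C$ is an absolute constant. Define
\[
r_k=2^{2^k+1},\qquad W_k=A^{2^k},
\]
so that $r_{k-1}^2=2r_k$ and $W_{k-1}^2=W_k$. Choose the constant $A\ge2$ so large that, for all $k\ge1$,
\begin{equation}\label{eq:A}
2Cr_k\log(2+W_k)\le W_{k-1}\qquad\text{and}\qquad C(2r_kW_k)^4\le W_k^5/2 .
\end{equation}

\begin{algorithm}[H]
\caption{$\alg{Refine}_k(F)$}
\begin{algorithmic}[1]
\State If $k=0$, \Return $\emptyset$.
\State $J_0\gets$ the checked cover \eqref{eq:checked} of $F$ with $r=2r_k$ and $W=W_k$.
\State $J_1\gets\alg{Refine}_{k-1}(F\setminus J_0)$.
\State $J_2\gets\alg{Refine}_{k-1}(J_1)$.
\State \Return $J_0\cup J_2$.
\end{algorithmic}
\end{algorithm}

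\begin{lemma}\label{lem:refine}
Suppose $|F|\le n^2/\log n$ and $\err(F)\le nW_k$. Then $\alg{Refine}_k(F)$ makes $2^k-1$ checked calls and returns $J$ with
\[
|J|\le|F|/r_k+nW_k^5\qquad\text{and}\qquad\err(F\setminus J)\le2^kAn .
\]
\end{lemma}
\begin{proof}
The case $k=0$ is immediate. For $k\ge1$, \eqref{eq:checked} and \eqref{eq:A} give $\err(F\setminus J_0)\le nW_{k-1}$. So induction applies to both recursive calls, and each leaves at most $2^{k-1}An$ errors outside its output. Finally,
\[
|J_0|+|J_2|\le\frac{|F|}{2r_k}+\frac{nW_k^5}{2}+\frac{|F|}{r_{k-1}^2}+2nW_{k-1}^5\le\frac{|F|}{r_k}+nW_k^5.\qedhere
\]
\end{proof}

\begin{algorithm}[H]
\caption{$\alg{Predict}(G)$}
\begin{algorithmic}[1]
\State Predict $E$ by $\alg{Rough}(E)$.
\State $F^*\gets$ the set returned by its $\lceil\log_2\log n\rceil$th call to $\alg{Halve}$, or $\emptyset$ if there is no such call.
\State $k\gets$ the least integer with $W_k\ge\log^2n$; \ $J\gets F^*$.
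\State Repeat $\lceil 2^{1-k}\log_2n\rceil$ times: $J\gets\alg{Refine}_k(J)$.
\State Replace the prediction on $J$ by $\alg{Rough}(J)$, and \Return the prediction on $E$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:predict}]
Suppose first that there is no false acceptance. Within one run of $\alg{Rough}$, the terms $|F|(\log n)/n$ of Lemma~\ref{lem:halve} sum to $O(n\log n)$. Hence after line~1,
\[
\err(E\setminus F^*)=O(n\log n),\qquad \err(F^*)=O(n\log n\log\log n)\le nW_k .
\]
Also $|F^*|\le m/\log n$, so Lemma~\ref{lem:refine} applies to every call in line~4.

We have $W_k\le\log^4n$ and $2^k=O(\log\log n)$. Line~4 therefore makes $O(\log n)$ checked calls and leaves $O(n\log n)$ errors in $F^*\setminus J$. The product of its shrinking factors $r_k$ is at least $n^2$, so it ends with $|J|\le1+2n\log^{20}n$. Line~5 then makes $O(\log\log n)$ calls and leaves $O(n\log n)$ errors. The final prediction thus has $O(n\log n)$ errors.

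The algorithm makes $O(\log n)$ checked calls in all. We allow it $C'\log n$ attempts in total, for a large constant $C'$. If it needs more, it stops and returns an arbitrary prediction. So it always makes $O(n\log n)$ queries. The probability of a false acceptance is $O(n^{-4}\log n)$. Until one occurs, every attempt is accepted with conditional probability at least $1/2$. A Chernoff bound shows that the attempts then run out with probability at most $n^{-3}$. The total failure probability is at most $n^{-2}$.

Until a false acceptance, each call needs at most two attempts in expectation. The calls within $\alg{Rough}$ act on geometrically shrinking sets, so they take $O(m+n\log^2n)$ expected time. Each of the $O(\log n)$ calls in line~4 takes $O(m/\log n+n\log n)$ expected time. Runs with a false acceptance take $O((m+n\log n)\log n)$ time, and contribute $O(1)$ to the expectation.
\end{proof}

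\section{Final algorithm and bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:graft}, $\alg{GraftSort}$ is correct for every prediction. The first stage makes $O(n\log n)$ queries and takes $O(m+n\log^2n)$ expected time. By Lemmas~\ref{lem:predict} and~\ref{lem:graft}, the second stage makes $q=O(n\log n)$ queries with probability at least $1-2n^{-2}\ge1-1/n$. Since $q\le m\le n^2$ always, we also have $\Ex q=O(n\log n)$. The expected time of the second stage is therefore
\[
O\big(m+(n+\Ex q)\log^6n\big)=O(m+n\log^7n).\qedhere
\]
\end{proof}

\begin{thebibliography}{BEHW89}\small
\bibitem[BEHW89]{BEHW} A. Blumer, A. Ehrenfeucht, D. Haussler, and M. Warmuth. Learnability and the Vapnik--Chervonenkis dimension. \emph{J. ACM}, 1989.
\bibitem[BF26a]{BFa} S. Behnezhad and S. Ferrante. Generalized sorting via four-cycles. arXiv:2611.06745, 2026.
\bibitem[BF26b]{BFb} S. Behnezhad and S. Ferrante. Optimal generalized sorting in polynomial time. arXiv:2612.27929, 2026.
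\bibitem[BS80]{BS} J. Bentley and J. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. \emph{J. Algorithms}, 1980.
\bibitem[DM26]{DM} M. Daliri and L. Mackey. Optimal generalized sorting. arXiv:2612.06291, 2026.
\bibitem[DS87]{DS} P. Dietz and D. Sleator. Two algorithms for maintaining order in a list. \emph{STOC}, 1987.
\bibitem[DSST89]{DSST} J. Driscoll, N. Sarnak, D. Sleator, and R. Tarjan. Making data structures persistent. \emph{J. Comput. Syst. Sci.}, 1989.
\bibitem[HK99]{HK} M. Henzinger and V. King. Randomized fully dynamic graph algorithms with polylogarithmic time per operation. \emph{J. ACM}, 1999.
\bibitem[HKK11]{HKK} Z. Huang, S. Kannan, and S. Khanna. Algorithms for the generalized sorting problem. \emph{FOCS}, 2011.
\bibitem[KMS98]{KMS} J. Koml\'os, Y. Ma, and E. Szemer\'edi. Matching nuts and bolts in $O(n\log n)$ time. \emph{SIAM J. Discrete Math.}, 1998.
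\bibitem[KN21]{KN} W. Kuszmaul and S. Narayanan. Stochastic and worst-case generalized sorting revisited. \emph{FOCS}, 2021.
\bibitem[KPS26]{KPS} Khanna, Putterman, and Song. Preprint, 2026. Cited as described in \cite{BFb,DM}.
\bibitem[LRSZ21]{LRSZ} P. Lu, X. Ren, E. Sun, and Y. Zhang. Generalized sorting with predictions. \emph{SOSA}, 2021.
\bibitem[LW86]{LW} N. Littlestone and M. Warmuth. Relating data compression and learnability. Manuscript, 1986.
\bibitem[Mum26]{Mumey} Mumey. Preprint, 2026. Cited as described in \cite{DM}.
\bibitem[Rut26]{Rutschmann} D. Rutschmann. Sorting under partial information with optimal preprocessing time via unified bound heaps. arXiv:2604.12653, 2026.
\bibitem[ST83]{ST} D. Sleator and R. Tarjan. A data structure for dynamic trees. \emph{J. Comput. Syst. Sci.}, 1983.
\end{thebibliography}

\appendix
\section{Useful Inequalities}

\begin{proposition}[Chernoff]\label{prop:chernoff}
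Let $X$ be a sum of independent indicator variables and let $0<\delta\le1$. If $\Ex X\ge\mu$, then $\Pr[X\le(1-\delta)\mu]\le e^{-\delta^2\mu/2}$. If $\Ex X\le\mu$, then $\Pr[X\ge(1+\delta)\mu]\le e^{-\delta^2\mu/3}$.
\end{proposition}

\begin{proposition}\label{prop:sum}
For $\mu\ge0$ and an integer $k\ge1$, we have $\sum_{j\le k}\mu^j/j!\le(e(1+\mu/k))^k$.
\end{proposition}
\begin{proof}
With $y=1+\mu/k$, the sum is at most $y^k\sum_{j\ge0}(\mu/y)^j/j!=y^ke^{\mu/y}\le(ey)^k$.
\end{proof}

\section{$\alg{Cover}$ algorithm and analysis}\label{sec:cover}

This appendix proves Lemma~\ref{lem:cover}. The bipartite representation, the landmarks, the use of last blockers, and the screening followed by two symmetric passes all come from \cite{BFb}. The counting step is a sample compression argument \cite{LW}. We select landmarks in a single sweep and analyze the running time.

Let $d=\lceil|F|/n\rceil\le n$, and let $C_1$ be a large constant. If $d<C_1(rK)^4M^{3/2}$, return $J=F$, which meets all the bounds. Otherwise put
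\[
t=\lfloor d/(32r)\rfloor,\qquad s=t/K,\qquad\pi=1/(Md).
\]

Split the predicted out-edges of each vertex into as few blocks of size at most $d$ as possible, and call these blocks \emph{rows}. Split the predicted in-edges into \emph{columns} in the same way. This gives a bipartite graph $H$ with edge set $F$, maximum degree at most $d$, and at most $2n$ nodes on each side. Rows and columns inherit the order of their vertices. An edge $(u,x)$ with row $u$ and column $x$ is wrong exactly when $x\prec u$. Write $\err(x)$ for the number of wrong edges at $x$, and call $x$ \emph{heavy} if $\err(x)>s/2$.

For a threshold $\sigma\in\{s,s/2\}$, the procedure $\alg{Test}(x,\sigma)$ pads the edges at $x$ with blanks to $d$ slots. It draws $h=\lceil96(d/\sigma)\log d\rceil$ slots independently and uniformly, and we charge one query for each. The column \emph{passes} if fewer than $3h\sigma/(4d)$ draws are wrong edges. By Proposition~\ref{prop:chernoff}, a column with $\err(x)\ge\sigma$ passes with probability at most $d^{-3}$. A column with $\err(x)\le\sigma/2$ fails with probability at most $d^{-3}$.

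\paragraph{One side.} The following procedure covers most errors at columns that are not heavy.
\begin{enumerate}
\item Query each edge independently with probability $\pi$. Run $\alg{Test}(x,s)$ once on each column $x$ of a sampled wrong edge. A \emph{witness} is a sampled wrong edge whose column passes. The columns of witnesses are \emph{candidates}.
\item Query every edge between the row of a witness and a candidate.
\item Initially all rows are \emph{untouched}. A column is \emph{active} if it has not been chosen and has more than $2t$ untouched neighbors. A witness $(u,x)$ \emph{blocks} a column $y$ while $x$ is active and $(u,y)$ is a correct edge.

While an active candidate exists, choose the unblocked active candidate of smallest index. Query its edges to untouched rows, and touch the rows whose edges are correct. The chosen columns are \emph{landmarks}.
\item Return all edges at landmarks. For each column, also return its edges to the $2t$ neighbors that were touched last, or all its edges if it has fewer. Untouched rows count as latest, and ties are broken by index.
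\end{enumerate}
If $(u,x)$ blocks $y$, then $x\prec u\prec y$. So an earliest active candidate is unblocked, and step~3 never gets stuck.

\begin{claim}\label{cl:oneside}
On any subgraph of $H$, this procedure returns at most $4nt+O(nr)$ edges in expectation. It misses $O(nrM\log(2+w/n))$ wrong edges at columns that are not heavy in that subgraph, in expectation. It meets the query and time bounds of Lemma~\ref{lem:cover}.
\end{claim}
\begin{proof}
Imagine that the tests of all columns are fixed before the edges are sampled. Let $Z$ be the set of wrong edges at passing columns. Let $f$ be the number of passing columns with $\err(x)\ge s$, so that $\Ex f\le2n/d^3$. A landmark not counted by $f$ touches more than $t$ new rows. So there are at most
\[
k=\lceil2n/t\rceil+f
\]
landmarks. Note that $k\ge n/d$ and $\Ex k=O(nr/d)$. The output has at most $kd+4nt$ edges, which proves the size bound.

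\emph{Every witness is covered.} Let $(u,x)$ be a witness whose column is not a landmark. While $x$ is active, no chosen column has a correct edge to $u$, so $u$ stays untouched. At the first moment when $x$ is inactive, $u$ is therefore one of its at most $2t$ untouched neighbors. Step~4 includes all of these.

\emph{Few witnesses determine the output.} Let $S_1$ contain one witness at each landmark. For each landmark that is ever blocked, take a witness that blocks it for the longest time. Let $S_2$ consist of those chosen witnesses that are not in $S_1$. Then $|S_1|,|S_2|\le k$.

Replay step~3 using the true order, with only the columns of $S_1$ as candidates and only $S_1\cup S_2$ as witnesses. Activity and blocking can only end, never begin. So, by induction on the choices, every landmark not yet chosen is active in both runs, and is blocked in one exactly when it is blocked in the other. Hence the replay makes the same choices. For the fixed graph and true order, the output is thus a function $J(S_1,S_2)$.

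\emph{Few errors are missed.} Fix disjoint sets $S_1,S_2\subseteq Z$ of size at most $k$ such that $J(S_1,S_2)$ contains them both and misses at least $\lambda$ edges of $Z$. For this pair to arise, all of $S_1\cup S_2$ must be sampled, and none of the missed edges. This has probability at most $\pi^{|S_1|+|S_2|}e^{-\pi\lambda}$. By a union bound and Proposition~\ref{prop:sum}, the output $J$ satisfies
\[
\Pr\big[|Z\setminus J|\ge\lambda\big]\le\Big(\sum_{j\le k}\frac{(\pi w)^j}{j!}\Big)^2e^{-\pi\lambda}\le\big(e(1+w/n)\big)^{2k}e^{-\pi\lambda},
\]
where we used $\pi w/k\le w/n$. Integrating over $\lambda$ gives $\Ex|Z\setminus J|=O((k/\pi)\log(2+w/n))$. Averaging over the tests turns this into $O(nrM\log(2+w/n))$. Columns that are not heavy but fail their test contribute at most $wd^{-3}\le n$ further errors in expectation.

\emph{Queries.} Sampling costs at most $n$ in expectation. The tests cost
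\[
O(\pi w\cdot rK\log d)=O(w/(KM^2)),
\]
because $rK^2M\le d^{2/3}$. An edge $(u,y)$ is newly queried in step~2 only if two other, distinct edges at $u$ and at $y$ are witnesses. Averaged over its test, $y$ has at most $s+d^{-2}\le2s$ edges in $Z$. So step~2 costs at most $\pi^2\sum_u\err(u)\cdot d\cdot2s=O(w/(KM^2))$. Step~3 queries at most $2n$ correct edges and at most $2ns/t+fd$ wrong ones, which is $O(n)$ in expectation.

\emph{Time.} Keep three kinds of counters:
\begin{itemize}
\item for each candidate, its number of untouched neighbors;
\item for each row, its number of witnesses with an active column;
\item for each candidate, its number of correct edges to rows whose counter is positive.
\end{itemize}
Each edge causes $O(1)$ counter updates. A heap of unblocked active candidates costs $O(n\log n)$ in total. For step~4, scan the rows from last touched to first, and let each column accept its first $2t$ edges. The remaining work is linear in the size of the graph and the number of queries.
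\end{proof}

\paragraph{Screening.} Select each column of $H$ independently with probability $\rho=192(\log d)/s$. This is at most $1$, since $s\ge d^{3/4}/64$. Run $\alg{Test}(x,s/2)$ on the selected columns, and call those that fail \emph{alarms}. \emph{Flag} each row with at least $12\log d$ neighboring alarms, and let $J_0$ be the set of edges at flagged rows. This costs $O(n(rK)^2(\log^2d)/d)=O(n)$ expected queries, and linear time besides.

A row with more than $s/4$ heavy neighbors has at least $\rho s/8=24\log d$ neighboring alarms in expectation. By Proposition~\ref{prop:chernoff}, it is unflagged with probability at most $d^{-3}$.

At most $4w/s$ columns have more than $s/4$ wrong edges. So the expected number of alarms is at most $\rho(4w/s+2n/d^3)$. Each alarm has at most $d$ neighbors, and each flagged row has at most $d$ edges. Hence
\[
\Ex|J_0|\le\frac{d^2\rho}{12\log d}\Big(\frac{4w}{s}+\frac{2n}{d^3}\Big)=O\big((rK)^2w+n\big).
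\]

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Compute $J_0$ by screening, and compute $J_1$ by running the one-sided procedure on $H$. Let $H'=H-J_1$. Exchanging rows with columns and reversing $\prec$ preserves which edges are wrong. Run the one-sided procedure on $H'$ in this exchanged form to get $J_2$, and return $J=J_0\cup J_1\cup J_2$.

Since $8nt\le|F|/r$, the bounds on size, queries, and time follow from Claim~\ref{cl:oneside} and the analysis of screening. Every uncovered wrong edge lies in $H'$, and its row $u$ is of one of three kinds.
\begin{enumerate}
\item The row $u$ has at most $s/2$ wrong edges in $H'$. Claim~\ref{cl:oneside} for the second run bounds the expected number of such uncovered errors by $O(nrM\log(2+w/n))$.
\item The row $u$ has more than $s/2$ wrong edges in $H'$, and at most $s/4$ of its neighbors in $H$ are heavy in $H$. Then at least half of its wrong edges in $H'$ go to columns that are not heavy in $H$. The total for these rows is at most twice the number of errors that the first run missed at such columns. This is again $O(nrM\log(2+w/n))$ in expectation.
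\item The row $u$ has more than $s/4$ heavy neighbors in $H$ but is not flagged. These rows have at most $wd^{-3}\le n$ wrong edges in expectation.
\end{enumerate}
Adding the three bounds proves the lemma.
\end{proof}

\end{document}
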